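\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\bip}{Bip}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\back}{back}

\title[A Potts model for hypergraphs]{A Potts model for hypergraphs via modular flows and embedding activities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
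We attach to each hypergraph a polynomial $F(m;u,v)$ that enumerates flows modulo $m$. It is invariant under transposition, and for graphs it is equivalent to the two-variable Tutte polynomial. We prove that $F(0;u,v)$ is a generating function of embedding activities, and that it contains both K\'alm\'an's interior polynomial and, in the plane case, the Alexander polynomial of the associated link.

The construction extends to a class of regular oriented matroids that includes the cographic matroids of Eulerian digraphs. Using it, we show that the last coefficients of their interior polynomials encode the independence polynomial of an arbitrary graph. Hence $h^*$-vectors of unimodular polytopes can violate log-concavity in any prescribed pattern, and by any factor.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial of a graph can be approached from two sides. It records the activities of spanning trees, and it is also the partition function of the Potts model, that is, a weighted count of colorings or of flows modulo $m$. For hypergraphs, the first approach is well developed. K\'alm\'an \cite{Kalman} used activities of hypertrees to extend $T(x,1)$ to the \emph{interior polynomial}. Bernardi, K\'alm\'an and Postnikov \cite{BKP} added a second variable, and T\'othm\'er\'esz \cite{Toth} proved that their polynomial $\mathcal T_\HH(x,y)$ can be computed from embedding activities.

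The interior polynomial has several features that are not explained by $\mathcal T_\HH$. It does not change if we exchange the roles of vertices and hyperedges \cite{KP}, while $\mathcal T_\HH$ does. It extends to directed graphs and regular oriented matroids \cite{semibalanced,degrees}, where it includes the greedoid polynomial of Eulerian digraphs \cite{TothGreedoid}. For plane hypergraphs it is a part of the HOMFLY polynomial of a link \cite{KM,KP}. It is natural to look for an extension of the full Tutte polynomial that keeps these features.

In this paper, we obtain such an extension from the Potts model. Let $G$ be the bipartite graph of a hypergraph, and let $g$ be its nullity. Consider the labelings $x$ of the edges of $G$ by $0,1,\dots,m-1$ in which the sum at each node is divisible by $m$, and put
\[
F_G(m;u,v)=\sum_x\ \prod_{\varepsilon:\,x_\varepsilon\neq0}u^{x_\varepsilon/m}\,v^{1-x_\varepsilon/m}.
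\]
This is a polynomial in $m$, $u$ and $v$, and it makes no distinction between vertices and hyperedges. If the hypergraph is a graph, then $F_G$ is its Tutte polynomial up to a change of variables. For every hypergraph, $F_G(0;t,1)$ is $(1-t)^g$ times the interior polynomial (Theorem \ref{thm:main}).

Our main combinatorial result, Theorem \ref{thm:expansion}, expands $F_G(0;u,v)$ according to the embedding activities of \emph{all} spanning trees of $G$, for an arbitrary ribbon structure. The Jaeger trees of \cite{hyperBernardi} are the trees that survive at $v=1$. For plane graphs, the lowest order term at $u=v=1$ is the Alexander polynomial. Thus the Alexander polynomial, the Jones polynomial and the top of the HOMFLY polynomial of a special alternating link are all read off from one state sum, which makes sense without planarity.

We also apply the state sum to the shape of interior polynomials. The coefficients of $T(x,1)$ are log-concave for every matroid \cite{ADH,BST}, and so are those of the generalized Alexander polynomials \cite{GY,Set}. In contrast, Hofscheier, Kurylenko and Nill \cite{HKN} found non-log-concave $h^*$-vectors among polytopes with the integer decomposition property, including a root polytope of a digraph. Ferroni \cite{Ferroni} showed that for the former class even unimodality fails. We prove that for Eulerian digraphs, whose polytopes are unimodular, the ratios of consecutive coefficients near the top can be ordered in any way (Theorem \ref{thm:patterns}). We do not decide whether these interior polynomials are always unimodal, and we do not obtain an activity expansion for general $m$.

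Let us indicate the method and its origins. A set of lattice points that is given as a projection can be counted by assigning to each point the Euler characteristic of its fiber. If the fibers are lattice polytopes, this is the value of their Ehrhart polynomials at $m=0$. Breuer and Sanyal \cite{BS} sort modular flows into polytopes in the same way, and the resulting cells support the resolutions of Bayer, Popescu and Sturmfels \cite{BPS}. For Eulerian digraphs, $F$ agrees with the $B$-polynomial of Awan and Bernardi \cite{AB} up to a factor $m$. Their polynomial for regular oriented matroids \cite{AB2} uses a different weight. Finally, $F_G(0;u,v)$ is the $K$-polynomial of a ring studied recently by Setiabrata \cite{Set}, who identified its lowest order term. To the best of our knowledge, the polynomial $F_G$ of a hypergraph, its connection with the interior polynomial, and Theorems \ref{thm:expansion}, \ref{thm:independence} and \ref{thm:patterns} are new.

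The paper is organized as follows. Section \ref{sec:prelim} collects the background. In Section \ref{sec:F} we define $F$, state its main properties, and derive the activity expansion from a Crapo-style decomposition. That decomposition is proved in Section \ref{sec:decomposition}. Section \ref{sec:open} lists open questions, and Section \ref{sec:Eulerian} deals with Eulerian digraphs.

\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$. Unless stated otherwise, graphs are connected and have no loops, but they may have parallel edges.

\subsection{Tours and activities}

A \emph{half-edge} of a graph $G$ is a pair $(p,\varepsilon)$, where $p$ is an endpoint of the edge $\varepsilon$. A \emph{ribbon structure} assigns to each node a cyclic order of the edges at that node. A \emph{basis} is a half-edge $(p_0,\varepsilon_0)$. We regard spanning trees as rooted at $p_0$.

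\begin{defn}[Tour \cite{Bernardi}]
The \emph{tour} of a spanning tree $T$ starts at the basis. Suppose that $(p,\varepsilon)$ is current, with $\varepsilon=pq$. If $\varepsilon\notin T$, we move to the half-edge following $(p,\varepsilon)$ at $p$. If $\varepsilon\in T$, we move to the half-edge following $(q,\varepsilon)$ at $q$. We stop just before the basis would be repeated.
\end{defn}

Each half-edge becomes current exactly once \cite{Bernardi}. The tour explores $T$ in depth-first order, in the following sense.
\begin{itemize}
\item[$(*)$] Let $\varepsilon=pc\in T$, where $c$ is a child of $p$, and let $W$ consist of $c$ and its descendants. Then the half-edges at the nodes of $W$ form one interval of the tour. It begins right after $(p,\varepsilon)$ and ends with $(c,\varepsilon)$.
\end{itemize}
We say that an edge is \emph{met} when one of its half-edges becomes current for the first time, and we let $\first_T(\varepsilon)$ be the node at which this happens.

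\begin{defn}[Active and passive edges]
An edge $\varepsilon\in T$ is \emph{active} if it is met last among the edges of its fundamental cut. Otherwise it is \emph{passive}.
\end{defn}

This is Bernardi's internal embedding activity with ``last'' in place of ``first'', the convention of Courtiel \cite{Courtiel}. Equivalently, $\varepsilon\in T$ is active if it becomes a bridge when we delete from $G$ the non-tree edges met before $\varepsilon$.

\subsection{Root polytopes}

\begin{defn}
A totally unimodular $s\times n$ matrix $A$ with columns $a_1,\dots,a_n$ is \emph{flat} if there is a vector $\ell\in\Z^s$ with $\ell\cdot a_i=1$ for each $i$. We write $r$ for its rank, $g=n-r$ for its nullity, and $\N A=\{Ax: x\in\N^n\}$.
\end{defn}

The \emph{root polytope} $Q_A$ is the convex hull of the columns. It has dimension $r-1$, and it is unimodular: every full-dimensional simplex spanned by columns is a unimodular simplex. The \emph{interior polynomial} $I_A$ is the $h^*$-polynomial of $Q_A$. By total unimodularity, the lattice points of $kQ_A$ are the vectors $b\in\N A$ with $\ell\cdot b=k$. Hence
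\begin{equation}\label{eq:interior}
\sum_{b\in\N A}t^{\ell\cdot b}=\frac{I_A(t)}{(1-t)^r}.
\end{equation}

We use the following facts of Ehrhart theory \cite{BR}. If $P$ is a nonempty lattice polytope, then the number $L_P(m)$ of lattice points in $mP$ is a polynomial of degree $\dim P$, with $L_P(0)=1$. For $m\geq1$, the relative interior of $mP$ contains $(-1)^{\dim P}L_P(-m)$ lattice points.

\subsection{Hypergraphs}

A hypergraph $\HH=(V,E)$ is represented by the bipartite graph $G=\bip\HH$, in which each hyperedge is joined to its vertices. As in \cite{hyperBernardi}, the nodes in $E$ are \emph{emerald} and those in $V$ are \emph{violet}. The \emph{transpose} of $\HH$ is obtained by exchanging the two colors. A \emph{Jaeger tree} is a spanning tree $T$ of $G$ such that $\first_T(\varepsilon)$ is emerald for each $\varepsilon\notin T$.

The node-edge incidence matrix of $G$ is totally unimodular, and it is flat with $\ell=\mathbf 1_E$. We use the subscript $G$ for invariants of this matrix. By a theorem of K\'alm\'an and Postnikov \cite{KP}, $I_G$ is the interior polynomial of $\HH$ that \cite{Kalman} defines via hypertrees. In the notation of \cite{BKP,Toth}, this says that $I_G(t)=t^{|E|}\,\mathcal T_\HH(1/t,1)$.

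\section{The polynomial $F$ and its specializations}\label{sec:F}

Let $A$ be flat and let $m\geq1$. An \emph{$m$-flow} is a vector $x\in\{0,\dots,m-1\}^n$ with $Ax\equiv0\pmod m$. The sum $|x|$ of its coordinates equals $\ell\cdot Ax$, so it is divisible by $m$.

\begin{defn}
\[
F_A(m;u,v)=\sum_{x\ m\text{-flow}}u^{|x|/m}\,v^{|\operatorname{supp}x|-|x|/m}.
\]
\end{defn}

For a bipartite graph, this is the sum in the Introduction. In particular, a hypergraph and its transpose have the same $F$.

\begin{thm}\label{thm:main}
Let $A$ be a flat matrix.
\begin{enumerate}
\item $F_A$ is a polynomial in $m$, $u$ and $v$. It is symmetric in $u$ and $v$, and its degree in $m$ is at most $g$.
\item $F_A(0;t,1)=(1-t)^g\,I_A(t)$.
\end{enumerate}
\end{thm}

For a spanning tree $T$ of $G=\bip\HH$, let $k_E(T)$ and $k_V(T)$ count the edges outside $T$ that are met at an emerald node and at a violet node, respectively. Let $i_E(T)$ and $i_V(T)$ count the passive edges of $T$ in the same way.

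\begin{thm}\label{thm:expansion}
For any ribbon structure and basis of $G=\bip\HH$,
\[
F_G(0;u,v)=\sum_{T\text{ spanning tree of }G}(1-u)^{k_E(T)}(1-v)^{k_V(T)}\,u^{i_E(T)}\,v^{i_V(T)}.
\]
In particular, the right side does not depend on these choices.
\end{thm}

Both theorems are proved below. First we explain why $F$ extends the Tutte polynomial. For a graph $\Gamma$ with $N$ nodes and nullity $g$, put
\[
\Phi_\Gamma(m;\tau)=\tau^{N-1}(1-\tau)^g\,T_\Gamma\Big(\frac1\tau,\frac{1+(m-1)\tau}{1-\tau}\Big).
\]
It is classical that $\Phi_\Gamma(m;\tau)=\sum_\varphi\tau^{|\operatorname{supp}\varphi|}$, where $\varphi$ runs over the $\Z/m\Z$-valued flows on an orientation of $\Gamma$.

\begin{prop}\label{prop:Tutte}
For any graph $\Gamma$, we have $F_{\bip\Gamma}(m;u,v)=\Phi_\Gamma(m;uv)$. For any bipartite graph $G$, we have $F_G(m;u,u)=\Phi_G(m;u)$.
\end{prop}

\begin{proof}
In an $m$-flow of $\bip\Gamma$, the two labels at an emerald node are either both zero, or they add up to $m$. In the second case they contribute $uv$. The conditions at the violet nodes say that the labels form a flow on $\Gamma$. For the second claim, orient $G$ from $V$ to $E$. Its $m$-flows are then exactly its $\Z/m\Z$-valued flows.
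\end{proof}

\begin{ex}
Let $\HH$ have three vertices, and let its hyperedges be the three pairs and the triple. This is the running example of \cite{Toth}. Put $\tau=uv$. Sorting the $m$-flows by the number of nonzero labels at the triple, we find
\begin{align*}
F_G={}&1+(m-1)\tau^3+3(m-1)\tau^2\big(1+\tau+(m-2)\tau^2\big)\\
&+\tbinom{m-1}{2}(u+v)\tau^3\big(3+(m-3)\tau\big).
\end{align*}
Hence
\[
F_G(0;u,v)=(1-\tau)^3(1+3\tau+3\tau^2)-3(1-u)(1-v)(1-\tau)\tau^3 .
\]
At $v=1$ we get the interior polynomial $1+3t+3t^2$. With $X=1-u$ and $Y=1-v$, the lowest order term is $7X^3+18X^2Y+18XY^2+7Y^3$. It accounts for the $50$ spanning trees of $G$, of which $7$ are Jaeger trees.
\end{ex}

\subsection{The value at $m=0$}

Let $z=(z_1,\dots,z_s)$ be variables, and put
\[
W_A(m;z)=\sum_{x\ m\text{-flow}}z^{Ax/m}.
\]
Series in $z$ are graded by $\ell$. In each series below, only finitely many monomials of a given degree occur.

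\begin{lemma}\label{lem:zero}
For $b\in\Z^s$ and $S\subseteq\{1,\dots,n\}$, the number of $m$-flows with support $S$ and $Ax=mb$ is a polynomial in $m$ of degree at most $g$. It vanishes identically for all but finitely many $b$. Thus $W_A$ is a polynomial in $m$. Moreover,
\[
W_A(0;z)=\prod_{i=1}^n(1-z^{a_i})\cdot\sum_{b\in\N A}z^b .
\]
\end{lemma}

\begin{proof}
Consider the set of real vectors $\xi$ with $A\xi=b$, $0<\xi_i<1$ for $i\in S$, and $\xi_i=0$ for $i\notin S$. It is empty for all but finitely many $b$. If it is nonempty, then it is the relative interior of a polytope of dimension at most $g$, whose vertices are integral by total unimodularity. We are counting the lattice points of its $m$-th dilate, so the first claims follow.

For $b\in\Z^s$, let $P_b=\{\xi\geq0: A\xi=b\}$. This set is bounded because $A$ is flat, and its vertices are integral. In particular, it is nonempty exactly if $b\in\N A$. Each $x\in\N^n$ with $Ax\equiv0\pmod m$ can be written uniquely as $x'+my$, where $x'$ is an $m$-flow and $y\in\N^n$. Therefore
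\[
\frac{W_A(m;z)}{\prod_i(1-z^{a_i})}=\sum_{b\in\N A}L_{P_b}(m)\,z^b
\]
for each $m\geq1$. On both sides, the coefficient of any monomial is a polynomial in $m$. Hence we may put $m=0$, and then $L_{P_b}(0)=1$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An $m$-flow with support $S$ and $Ax=mb$ has weight $u^{\ell\cdot b}v^{|S|-\ell\cdot b}$. Thus polynomiality and the degree bound follow from Lemma \ref{lem:zero}. Replacing each nonzero $x_i$ by $m-x_i$ is an involution on $m$-flows that exchanges the exponents of $u$ and $v$.

The substitution $z^b\mapsto t^{\ell\cdot b}$ turns $W_A(m;z)$ into $F_A(m;t,1)$. By Lemma \ref{lem:zero} and \eqref{eq:interior}, we get $F_A(0;t,1)=(1-t)^{n}I_A(t)/(1-t)^r$.
\end{proof}

\subsection{The activity expansion}

Let $G$ be any graph with a ribbon structure and basis. A \emph{weighting} assigns a number $y(p,\varepsilon)\in\N$ to each half-edge. Its \emph{marginal} $\widehat Ay$ is the vector that records the total weight at each node and the total weight on each edge. Here $\widehat A$ is the incidence matrix of the bipartite graph $\bip G$, so it is flat.

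\begin{defn}[Cell of a spanning tree]
The \emph{cell} $C(T)$ consists of the weightings $y$ such that
\begin{align*}
y(\first_T(\varepsilon),\varepsilon)&=0&&\text{for each }\varepsilon\notin T,\\
y(\first_T(\varepsilon),\varepsilon)&\geq1&&\text{for each passive }\varepsilon\in T.
\end{align*}
\end{defn}

\begin{thm}\label{thm:decomposition}
For each $b\in\N\widehat A$ there is exactly one pair $(T,y)$ such that $T$ is a spanning tree, $y\in C(T)$, and $\widehat Ay=b$.
\end{thm}

We postpone the proof to Section \ref{sec:decomposition}.

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Use a variable $z_p$ for each node and a variable $w_\varepsilon$ for each edge of $G$. The column of $\widehat A$ indexed by $(p,\varepsilon)$ corresponds to the monomial $z_pw_\varepsilon$. Each cell is a translated orthant. Summing over the cells and using Theorem \ref{thm:decomposition} and Lemma \ref{lem:zero}, we obtain
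\begin{equation}\label{eq:multivariate}
W_{\widehat A}(0;z,w)=\sum_T\ \prod_{\varepsilon\notin T}\big(1-z_{\first_T(\varepsilon)}w_\varepsilon\big)\prod_{\varepsilon\in T\text{ passive}}z_{\first_T(\varepsilon)}w_\varepsilon .
\end{equation}
This is an identity of polynomials.

Now let $G=\bip\HH$. Substitute $w_\varepsilon=1$, $z_p=u$ for emerald $p$, and $z_p=v$ for violet $p$. The right side of \eqref{eq:multivariate} becomes the sum in the theorem. An $m$-flow of $\widehat A$ is determined by its values $x_\varepsilon$ on the emerald half-edges. The value on the violet half of $\varepsilon$ is $m-x_\varepsilon$ if $x_\varepsilon\neq0$, and it is $0$ otherwise. The conditions at the nodes say exactly that $x$ is an $m$-flow of $G$. Hence the substitution turns $W_{\widehat A}(m;z,w)$ into $F_G(m;u,v)$ for each $m\geq1$, and therefore also for $m=0$.
\end{proof}

\begin{coroll}\label{cor:signs}
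Let $G=\bip\HH$, with any ribbon structure and basis.
\begin{enumerate}
\item $I_G(t)=\sum_{T\text{ Jaeger}}t^{i_E(T)}$.
\item The lowest degree part of $F_G(0;1-X,1-Y)$ is
\[
f_G(X,Y)=\sum_TX^{k_E(T)}Y^{k_V(T)}.
\]
It has degree $g$, and it is symmetric in $X$ and $Y$.
\item The nonzero coefficients of $F_G(0;1-X,1-Y)$ in degree $g+j$ have sign $(-1)^j$.
\end{enumerate}
\end{coroll}

\begin{proof}
Each spanning tree has $k_E(T)+k_V(T)=g$, and the Jaeger trees are those with $k_V(T)=0$. All claims now follow from Theorems \ref{thm:main} and \ref{thm:expansion}.
\end{proof}

\subsection{Special alternating links}

A plane bipartite graph $G$ is the Seifert graph of a positive special alternating diagram of a link $L_G$. Below, $\doteq$ means equality up to a signed monomial factor.

\begin{coroll}\label{cor:links}
Let $G$ be a plane bipartite graph.
\begin{enumerate}
\item The Alexander polynomial satisfies $\Delta_{L_G}(-t)\doteq f_G(t,1)$.
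\item Up to replacing $q$ by $1/q$, the Jones polynomial satisfies
\[
V_{L_G}(q)\doteq(1+q)^{-g}\,F_G(q+2+q^{-1};-q^{-1},-q^{-1}).
\]
\item The coefficient of $z^g$ in the HOMFLY polynomial $P_{L_G}(a,z)$, normalized as in \cite{KM}, is $a^g(1-a^2)^{-g}F_G(0;a^2,1)$.
\end{enumerate}
\end{coroll}

\begin{proof}
Orient each edge of the dual graph so that it has the emerald endpoint of the primal edge on its left. Murasugi and Stoimenow \cite{MS} proved that $\Delta_{L_G}(-t)\doteq\sum t^{\kappa}$. The sum is over the spanning trees of the dual graph, and $\kappa$ counts the tree edges that point towards a fixed root.

Take the ribbon structure of the plane, and let the root be the face in which the tours start. Direct an edge $\varepsilon\notin T$ away from $\first_T(\varepsilon)$. The tour runs around $T$ in a fixed direction. Hence the root face lies on a fixed side of the fundamental cycle of $\varepsilon$, the same side for all $T$ and $\varepsilon$. Thus the color of $\first_T(\varepsilon)$ decides whether the dual edge points towards the root in the dual tree. So either $\kappa=k_E$ for all trees, or $\kappa=k_V$ for all trees, and (1) follows from the symmetry of $f_G$.

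By Thistlethwaite's theorem \cite{Th}, the Jones polynomial is $T_G(-q,-1/q)$ up to a signed monomial and the choice of $q^{\pm1}$. Hence (2) follows from Proposition \ref{prop:Tutte}. By \cite{KM,KP}, the coefficient in (3) is $a^gI_G(a^2)$, and we apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
By Lemma \ref{lem:zero}, the left side of \eqref{eq:multivariate} is the $K$-polynomial of the semigroup ring of $\widehat A$, which is the Lawrence configuration of $G$. Setiabrata \cite{Set} asks whether the corresponding variety encodes invariants of $L_G$ beyond the Alexander polynomial. Corollary \ref{cor:links} shows that its bigraded $K$-polynomial also contains the top of the HOMFLY polynomial.
\end{remark}

\section{Proving the decomposition}\label{sec:decomposition}

In this section we prove Theorem \ref{thm:decomposition}. We find the pair $(T,y)$ by a greedy walk, modeled on the Bernardi process of \cite{hyperBernardi}.

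\subsection{The process}

Fix $b\in\N\widehat A$. We maintain a nonempty set $\mathcal Y$ of weightings. At the start, it consists of all weightings with marginal $b$. We walk from the basis according to the rule of a tour, treating \emph{kept} edges as tree edges and \emph{cut} edges as non-tree edges. When an edge $\varepsilon$ is met, say at the node $p$, we do the following.
\begin{enumerate}
\item Let $\mu=\min\{y(p,\varepsilon):y\in\mathcal Y\}$. Remove from $\mathcal Y$ the weightings with $y(p,\varepsilon)>\mu$.
\item Keep $\varepsilon$ if $\mu>0$, or if $\varepsilon$ is a bridge of the graph formed by the edges that have not been cut. Otherwise cut $\varepsilon$.
\end{enumerate}
The total weight on each edge is prescribed by $b$. Hence at each moment, all members of $\mathcal Y$ agree on both halves of each edge that has been met. Note also that the edges that have not been cut always form a connected spanning subgraph.

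\begin{lemma}\label{lem:existence}
The process is the tour of a spanning tree $T$. At its end, $\mathcal Y$ consists of a single weighting, and this weighting lies in $C(T)$.
\end{lemma}

\begin{proof}
We show by induction that the kept edges form a tree $K$ containing $p_0$. As long as this holds, there is a spanning tree that contains $K$ and avoids the cut edges. The walk so far is an initial segment of its tour, so we may use $(*)$.

Suppose that $\varepsilon=pq$ is met at $p$, and that $q$ is already a node of $K$. We have to show that $\varepsilon$ is cut. The half-edge $(q,\varepsilon)$ has not yet been current. Thus by $(*)$, the walk has not left the subtree of $q$, and $q$ is an ancestor of $p$. Let $q=q_0,q_1,\dots,q_k=p$ be the path in $K$, with edges $\varepsilon_j=q_{j-1}q_j$. Put $\varepsilon_{k+1}=\varepsilon$ and $q_{k+1}=q$.

The cycle $\varepsilon_1,\dots,\varepsilon_{k+1}$ contains no cut edge, so none of its edges was a bridge when it was met. For $j\leq k$, the edge $\varepsilon_j$ was met at $q_{j-1}$ and it was kept. Hence $y(q_{j-1},\varepsilon_j)>0$ for each $y\in\mathcal Y$. If $\varepsilon$ were kept too, this would also hold for $j=k+1$.

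In that case take $y\in\mathcal Y$. For $j=1,\dots,k+1$, move one unit of weight from $(q_{j-1},\varepsilon_j)$ to $(q_j,\varepsilon_j)$. The result $y'$ is a weighting with marginal $b$. As $\varepsilon_1$ was the first edge of the cycle to be met, $y'$ agrees with $y$ on all edges met before $\varepsilon_1$. Thus $y'$ belonged to $\mathcal Y$ when $\varepsilon_1$ was met. But $y'(q_0,\varepsilon_1)<y(q_0,\varepsilon_1)$, which contradicts step (1). So $\varepsilon$ is cut, and the induction is complete.

It follows that the process is the tour of a spanning tree $T$. This tour meets every edge, so a single weighting $y$ remains. A cut edge had $\mu=0$. A passive edge was kept without being a bridge, so it had $\mu>0$. Hence $y\in C(T)$.
\end{proof}

\begin{lemma}\label{lem:uniqueness}
If $y\in C(T)$ has marginal $b$, then the process for $b$ produces $T$ and $y$.
\end{lemma}

\begin{proof}
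Suppose that the process has followed the tour of $T$ so far, that $y\in\mathcal Y$, and that $\varepsilon$ is now met at $p$.

If $\varepsilon\notin T$, then $y(p,\varepsilon)=0$, so $\mu=0$ and $y$ stays in $\mathcal Y$. No edge of $T$ has been cut, so $\varepsilon$ is not a bridge. Hence it is cut.

Now let $\varepsilon=pc\in T$, and let $W$ consist of $c$ and its descendants. Take any $y'\in\mathcal Y$. The total weight of the half-edges at the nodes of $W$ is the same for $y$ and for $y'$. Each edge inside $W$ contributes the same amount to the two totals, and so does each edge that has already been met. Consider any remaining edge $\eta\neq\varepsilon$ that leaves $W$. It is not in $T$, and by $(*)$ the tour of $T$ meets it at its endpoint $q\in W$. Hence $y(q,\eta)=0\leq y'(q,\eta)$.

Comparing the totals gives $y'(c,\varepsilon)\leq y(c,\varepsilon)$, that is, $y'(p,\varepsilon)\geq y(p,\varepsilon)$. Thus $\mu=y(p,\varepsilon)$, and $y$ stays in $\mathcal Y$. If $\varepsilon$ is passive, then $\mu>0$, and if it is active, then it is a bridge. In both cases it is kept.
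\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decomposition}]
Lemma \ref{lem:existence} gives existence, and Lemma \ref{lem:uniqueness} gives uniqueness.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem \ref{thm:expansion} covers the plane $m=0$. By Proposition \ref{prop:Tutte} and Bernardi's theorem \cite{Bernardi}, there is also an embedding activity expansion on the plane $u=v$.

\begin{question}
Is there an expansion of the whole polynomial $F_G(m;u,v)$ over spanning trees, with weights determined by their tours?
\end{question}

Each of the three invariants in Corollary \ref{cor:links} is determined by the HOMFLY polynomial.

\begin{question}
Does $F_G$ determine the HOMFLY polynomial of $L_G$ for each plane bipartite graph $G$?
\end{question}

The violations of log-concavity that we construct in the next section occur in a range where the coefficients are monotone. They leave the following question open.

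\begin{question}\label{q:unimodal}
Is $I_A$ unimodal for each flat totally unimodular matrix $A$?
\end{question}

\section{Eulerian digraphs}\label{sec:Eulerian}

\subsection{The polynomial of an Eulerian digraph}

Let $D$ be a connected Eulerian digraph with node set $U$ and $n$ arcs, and fix a root $o\in U$. Let $A$ be the matrix whose rows are the signed fundamental cycles of a spanning tree. It is totally unimodular, and its nullity is $g=|U|-1$. The all-one vector is a circulation, hence an integer combination of the rows, so $A$ is flat. We write $F_D$ and $I_D$ for $F_A$ and $I_A$.

Let $f\colon U\to\{0,\dots,m-1\}$. An arc is a \emph{descent} of $f$ if $f$ is smaller at its head than at its tail, and an \emph{ascent} if it is larger.

\begin{lemma}\label{lem:colorings}
We have $F_D(m;u,v)=\sum_{f(o)=0}u^{\des(f)}v^{\asc(f)}$.
\end{lemma}

\begin{proof}
The $m$-flows of $A$ are the vectors of differences $f(\text{head})-f(\text{tail})$, reduced modulo $m$. Each arises from a unique $f$ with $f(o)=0$. The reduction adds $m$ exactly at the descents. As $D$ is Eulerian, the unreduced differences add up to zero. Hence $|x|=m\des(f)$, and the support of $x$ consists of the descents and the ascents.
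\end{proof}

For any digraph with $n$ arcs and root $o$, put
\[
R_o(t)=\sum_St^{\,n-|S|}(1-t)^{|S|},
\]
where $S$ runs over the sets of arcs in which each node has a directed path to $o$. The polynomial $R_o(t)/(1-t)^{|U|-1}$ is the greedoid polynomial \cite{BKL} of the in-arborescences, written in reverse order. The next statement is due to T\'othm\'er\'esz \cite{TothGreedoid}, and it implies the root independence proved in \cite{PP,Chan}. Theorem \ref{thm:main} gives it a short proof.

\begin{prop}
If $D$ is Eulerian, then $R_o(t)=F_D(0;t,1)=(1-t)^{|U|-1}I_D(t)$.
\end{prop}

\begin{proof}
Write the weight of an arc in $t^{\des(f)}$ as $t+(1-t)\chi$, where $\chi=0$ for a descent and $\chi=1$ otherwise. Expanding the product, we get
\[
F_D(m;t,1)=\sum_St^{\,n-|S|}(1-t)^{|S|}\,L_{P_S}(m-1).
\]
Here $S$ runs over all sets of arcs, and $P_S$ is the lattice polytope of functions $U\to[0,1]$ that vanish at $o$ and have no descent in $S$. It is a point if each node reaches $o$ in $S$. Otherwise it has positive dimension, and being a $0/1$-polytope, it has no lattice point in its relative interior. Hence $L_{P_S}(-1)$ is $1$ in the first case and $0$ in the second.
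\end{proof}

Let $\pi=(B_0,\dots,B_k)$ be an ordered partition of $U$ with $o\in B_0$, and write $k(\pi)=k$. Call an arc \emph{backward} if its head is in an earlier block than its tail, and let $\back(\pi)$ be the number of such arcs. Exactly $\binom{m-1}{k}$ of the functions in Lemma \ref{lem:colorings} have the blocks of $\pi$ as their level sets, in this order. Thus Theorem \ref{thm:main} gives
\begin{equation}\label{eq:partitions}
(1-t)^{|U|-1}I_D(t)=\sum_\pi(-1)^{k(\pi)}t^{\back(\pi)}.
\end{equation}

\subsection{The last coefficients}

The construction below adapts Karp's reduction from vertex cover to feedback arc set. Perrot and Pham \cite{PP2} made that problem Eulerian by adding a root, as we do here.

\begin{thm}\label{thm:independence}
Let $\Gamma$ be a simple graph on $\nu\geq1$ nodes, not necessarily connected. Let $s_i$ be the number of its independent sets of size $i$, and let $\alpha$ be its independence number. There is an Eulerian digraph $D$ on $2\nu+1$ nodes whose interior polynomial $h_0+h_1t+\dots+h_dt^d$ has $h_d\neq0$ and satisfies
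\[
h_{d-j}=\sum_{i=0}^{j}\binom{2\nu-1+j-i}{j-i}\,s_{\alpha-i}\qquad(0\leq j\leq\alpha).
\]
\end{thm}

\begin{proof}
Let the nodes of $\Gamma$ be $1,\dots,\nu$. The nodes of $D$ are $o$, $p_1,\dots,p_\nu$ and $q_1,\dots,q_\nu$. Let $\Lambda$ be the simple graph on these nodes with the edges $p_iq_i$, the edges $q_ip_j$ for each ordered pair $(i,j)$ adjacent in $\Gamma$, and an edge from $o$ to each other node. The arcs of $D$ are the following:
\begin{enumerate}
\item one \emph{light} arc from $p_i$ to $q_i$ for each $i$;
\item $\nu+1$ \emph{heavy} arcs from $q_i$ to $p_j$ for each ordered pair $(i,j)$ adjacent in $\Gamma$;
\item $\nu+1$ pairs of opposite arcs along each edge of $\Lambda$;
\item arcs between $o$ and the other nodes, chosen so that each node other than $o$ has equal indegree and outdegree.
\end{enumerate}
Then $o$ is also balanced, so $D$ is connected and Eulerian.

Let $c$ be the sum of the number of heavy arcs, the number of pairs in (3), and the number of arcs in (4) that enter $o$. For any $\pi$, at most $c$ arcs of types (2)--(4) are backward. Call $\pi$ \emph{good} if no edge of $\Lambda$ lies within a block and all heavy arcs are backward. If $\pi$ is not good, then it loses at least $\nu+1$ of these $c$ arcs. As there are only $\nu$ light arcs, we then have $\back(\pi)<c$. If $\pi$ is good, then $B_0=\{o\}$ and $\back(\pi)=c+|J|$, where $J$ is the set of those $i$ for which $q_i$ precedes $p_i$.

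The good partitions with a given $J$ correspond to the ordered partitions of $U-o$ that are strictly increasing along the following orientation $O_J$ of $\Lambda-o$:
\[
p_j\to q_i\ \ (ij\in\Gamma),\qquad p_i\to q_i\ \ (i\notin J),\qquad q_i\to p_i\ \ (i\in J).
\]
A directed cycle of $O_J$ is made of paths $q_i\to p_i\to q_j$ with $i,j\in J$ adjacent in $\Gamma$. Conversely, two adjacent elements of $J$ give a directed cycle of length four. Hence $O_J$ is acyclic exactly if $J$ is independent. If $J$ is not independent, no good partition belongs to it.

For independent $J$, the sum of $\binom{x}{k(\pi)}$ over the good partitions belonging to $J$ is the strict order polynomial of the poset defined by $O_J$. By Stanley's reciprocity theorem for order polynomials \cite{Stanley}, its value at $x=-1$ is $(-1)^{2\nu}=1$. So these partitions contribute $t^{c+|J|}$ to \eqref{eq:partitions}, and
\[
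(1-t)^{2\nu}I_D(t)=t^c\sum_{i=0}^{\alpha}s_it^i+(\text{terms of degree less than }c).
\]
Therefore $d=c+\alpha-2\nu$. Reversing the order of the coefficients gives
\[
\sum_jh_{d-j}t^j\equiv(1-t)^{-2\nu}\sum_{i=0}^{\alpha}s_{\alpha-i}t^i\pmod{t^{\alpha+1}},
\]
which is the claim.
\end{proof}

We now choose $\Gamma$ to be a join of unions of cliques, following Alavi, Malde, Schwenk and Erd\H os \cite{AMSE}.

\begin{thm}\label{thm:patterns}
Let $\delta_1,\dots,\delta_k\geq2$ be integers. There are Eulerian digraphs $D_N$ whose interior polynomials $h_0+\dots+h_dt^d$, of degree $d=d(N)$, satisfy
\[
\frac{h_{d-j}}{h_{d-j+1}}=\Theta\big(N^{\delta_j}\big)\qquad(1\leq j\leq k)
\]
as $N\to\infty$. Consequently, one can prescribe at each of $k-1$ consecutive positions whether the $h^*$-vector of a unimodular polytope satisfies or violates $h_i^2\geq h_{i-1}h_{i+1}$. The two sides can be made to differ by an arbitrarily large factor.
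\end{thm}

\begin{proof}
Put $e_j=1+\delta_1+\dots+\delta_j$ for $0\leq j\leq k$, and put $\alpha=e_k+k$. The numbers $e_j/(\alpha-j)$ are increasing in $j$, and they are at most $1$. Let $m_j=\lceil N^{e_j/(\alpha-j)}\rceil$, and let $\Gamma_j$ be the disjoint union of $\alpha-j$ complete graphs of size $m_j$. Let $\Gamma$ be the join of $\Gamma_0,\dots,\Gamma_k$. It has $\nu=O(N)$ nodes, and its independence number is $\alpha$.

A nonempty independent set of $\Gamma$ lies in a single $\Gamma_i$. Hence for $0\leq j\leq k$,
\[
s_{\alpha-j}=\sum_{i=0}^{j}\binom{\alpha-i}{\alpha-j}m_i^{\alpha-j}=\Theta(N^{e_j}).
\]
Apply Theorem \ref{thm:independence}. In the formula for $h_{d-j}$, the term with index $i<j$ is $O(N^{e_i+j-i})$. This is $o(N^{e_j})$, because $e_j\geq e_i+2(j-i)$. Thus $h_{d-j}=\Theta(N^{e_j})$, which proves the first claim. For $1\leq j<k$ we obtain
\[
\frac{h_{d-j-1}\,h_{d-j+1}}{h_{d-j}^2}=\Theta\big(N^{\delta_{j+1}-\delta_j}\big),
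\]
and the differences $\delta_{j+1}-\delta_j$ can be chosen freely.
\end{proof}

We close by showing that for digraphs that are not Eulerian, the greedoid polynomial need not even be unimodal. A positive answer to Question \ref{q:unimodal} would therefore have to use the balance of the degrees.

\begin{ex}
Take the nodes $o,1,2,3$. Draw one arc from $1$ to $o$. For $i=2,3$, draw two arcs from $1$ to $i$, two arcs from $i$ to $o$, and seven arcs from $i$ to $1$. Distinguishing whether the arc from $1$ to $o$ is used, we find
\[
R_o(t)=(1-t)(1-t^9)^2+t(1-t^2)^2\big(1-t^4+2t^2(1-t^7)\big).
\]
The coefficients of $R_o(t)/(1-t)^3$ begin with $1,3,6,10,15,17,16,16,17$.
\end{ex}

\end{document}
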